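\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\newenvironment{Dm}{\noindent{\it Proof.}\ }{\ \rule{2mm}{2mm}\par\medskip}

\newcommand{\cupK}{\underset{K}{\smile}}
\newcommand{\capK}{\underset{K}{\frown}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\as}{as}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of associativity in the Koszul calculus
of $N$-homogeneous algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger showed that the Koszul cup and cap products of an arbitrary
$N$-homogeneous algebra obey Leibniz rules and become associative on classes.
We give a short proof of this theorem. Koszul cochains and Koszul chains are
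placed in a single associative algebra, where the two differentials become one
differential and the three products become one product. All the Leibniz and
associativity rules are then read off from one elementary identity. The same
identity gives explicit $A_\infty$-structures on cochains and chains.
\end{abstract}

\section{Introduction}

In~\cite{b}, Berger attached a Koszul calculus to every $N$-homogeneous algebra
$A$, Koszul or not, following the quadratic case treated in~\cite{bls}. His main
theorem says that the Koszul cup product and the two Koszul cap products satisfy
Leibniz rules, and that they satisfy four associativity formulas on classes
\cite[Propositions 3.2, 3.6, 5.2 and 5.6]{b}. Hence $HK^\bullet(A)$ is a graded
associative algebra, over which $HK^\bullet(A,M)$ and $HK_\bullet(A,M)$ are
graded bimodules. For $N>2$, associativity can fail before passing to classes.

The proof in~\cite{b} treats each formula separately and, for each choice of
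parities, expands both sides into multiple sums of words. Sixteen such
computations are written out, and three of the seven formulas are left to the
reader. The later paper~\cite{bs} quotes the theorem from~\cite{b}, and we know
of no other proof in the literature for general $A$.

The purpose of this note is to prove all seven formulas at once. We use an
associative algebra $E$ which contains the cochains and the chains, together
with an element $e$ such that $e^N=0$. Put
\[
u'=ue-eu,\qquad
\br{u_1,\dots,u_r}=\sum_{i_0+\dots+i_r=N-r}e^{i_0}u_1e^{i_1}\cdots u_re^{i_r}.
\]
The proof consists of two observations.
\begin{enumerate}
\item If a $q$-chain is given the degree $1-q$, chains obey the same formulas as
cochains. The differential of $u$ is $u'$ in even degree and $\br u$ in odd
degree. The product of $u$ and $v$ is $-\br{u,v}$ if both are odd, and $uv$
otherwise, up to a sign for the right cap product.
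\item Putting a prime on a bracket, or on one of its arguments, gives a
difference of two terms involving shorter brackets (Lemma~\ref{key}). The case
$r=2$ gives the Leibniz rules, and the case $r=3$ gives associativity.
\end{enumerate}
No outside result is used, and there is no restriction on the field, on the
number of generators or on the coefficient bimodules.

Several ingredients come from earlier work. The convolution algebra, its action
on chains and the relation $e^N=0$ are due to Berger, Dubois-Violette and Wambst
\cite[Lemma 1 and Section 4]{bdw}; see~\cite{bm} for the bimodule complex. The
formulas in the first observation have the shape of the periodic resolution of
$k[t]/(t^N)$ and of its diagonal, whose model is the case of cyclic groups
\cite[Chapter XII]{ce}. Lemma~\ref{key} is a form of the classical recursion for
the divided differences of $t^N$, and it replaces all the telescoping sums
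of~\cite{b}. Berger and Solotar~\cite{bs} relate cap products to cup products in
another way, by linear duality.

For Koszul $A$, the cup product formula appears in~\cite{xx}, and
Herscovich~\cite{h} derives the cup and cap products by twisting an
$A_\infty$-structure built from that of He and Lu~\cite{hl}. This is the work
closest to ours. The operations of He and Lu make sense for any weight graded
algebra, as noted in~\cite{dv}, and our brackets are, up to sign, the terms which
appear when their $N$-ary operation is twisted by $e$. Our proof needs neither
$A_\infty$-algebras nor twisting.

The algebra $E$ and the basic identity occupy Section 2. In Section 3 we recall
the products, state Berger's theorem (Theorem~\ref{main}) and prove it. Section 4
is a complement, not needed for that proof. It shows that the remaining cases of
Lemma~\ref{key} give the $A_\infty$-algebra and the $A_\infty$-bimodules whose
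existence is suggested in~\cite{b}.

\section{Koszul homology and cohomology}

Let $k$ be a field, $V$ a vector space, $N\geq 2$ an integer, $R$ a subspace of
$V^{\otimes N}$, and $A=T(V)/(R)$. Summation indices are nonnegative integers.

\subsection{Chains and cochains}

Set $W_n=0$ for $n<0$, $W_n=V^{\otimes n}$ for $0\leq n<N$, and
\[
W_n=\bigcap_{i+N+j=n}V^{\otimes i}\otimes R\otimes V^{\otimes j}
\qquad(n\geq N).
\]
For $s,t\geq0$ we have
$W_{s+t}\subseteq(W_s\otimes V^{\otimes t})\cap(V^{\otimes s}\otimes W_t)
=W_s\otimes W_t$. An element of $W_n$ can therefore be cut into consecutive
blocks, each lying in some $W_i$. The order of the cuts is irrelevant, because
all these inclusions are restrictions of the identity of $V^{\otimes n}$.

Following~\cite{b}, we write an element of $W_n$ as $x_1\dots x_n$, a sum being
understood. We abbreviate the block $x_{i+1}\dots x_j$, of length $j-i$, to
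$x_{i:j}$. A block written next to an element of an $A$-bimodule acts through
$T(V)\to A$.

For \emph{all} integers $a$, put $\nu(2a)=Na$ and $\nu(2a+1)=Na+1$. Then
\begin{equation}\label{nu}
\nu(1-q)=1-\nu(q),\qquad
\nu(p+q)=\nu(p)+\nu(q)+
\begin{cases}N-2&\text{if $p,q$ are odd,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $M$ be an $A$-bimodule. A Koszul $p$-cochain is a linear map
$f:W_{\nu(p)}\to M$. With $n=\nu(p+1)$, its differential is
\begin{equation}\label{bco}
b_K(f)(x_{0:n})=
\begin{cases}
f(x_{0:n-1})\,x_n-x_1\,f(x_{1:n})&(p\text{ even}),\\
\sum_{i+j=N-1}x_{0:i}\,f(x_{i:n-j})\,x_{n-j:n}&(p\text{ odd}).
\end{cases}
\end{equation}
A Koszul $q$-chain is an element of $M\otimes W_n$ with $n=\nu(q)$. The
differential vanishes for $q=0$, and for $q>0$ it is
\begin{equation}\label{bho}
b_K(m\otimes x_{0:n})=
\begin{cases}
mx_1\otimes x_{1:n}-x_nm\otimes x_{0:n-1}&(q\text{ odd}),\\
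\sum_{i+j=N-1}x_{n-j:n}\,m\,x_{0:i}\otimes x_{i:n-j}&(q\text{ even}).
\end{cases}
\end{equation}
These complexes define $HK^\bullet(A,M)$ and $HK_\bullet(A,M)$
\cite[Subsection 2.2]{b}. The letter $M$ is omitted when $M=A$.

\subsection{The algebra $E$}

Let $A\to B$ be a morphism of unital associative algebras. Consider the graded
space
\[
E=\bigoplus_{n\in\mathbb Z}E_n,\qquad
E_n=\Hom(W_n,B)\oplus(B\otimes W_{1-n}).
\]
For $f\in\Hom(W_s,B)$, $g\in\Hom(W_t,B)$ and
$z=m\otimes x_{0:n}\in B\otimes W_n$, define
\begin{gather*}
(fg)(x_{0:s+t})=f(x_{0:s})\,g(x_{s:s+t}),\\
fz=f(x_{n-s:n})\,m\otimes x_{0:n-s},\qquad
zf=m\,f(x_{0:s})\otimes x_{s:n},
\end{gather*}
with $fz=zf=0$ if $s>n$. The product of two elements of $B\otimes W_\bullet$ is
defined to be zero.

\begin{Lm}
$E$ is a graded associative algebra, with unit $1\in B=\Hom(W_0,B)$.
\end{Lm}
\begin{Dm}
The claims on the grading and the unit are immediate. Both bracketings of $fgh$
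apply $f,g,h$ to three consecutive blocks and multiply the values. Both
bracketings of $fgz$, $fzg$ and $zfg$ vanish if $s+t>n$, and otherwise they give
\begin{align*}
fgz&=f(x_{n-s-t:n-t})\,g(x_{n-t:n})\,m\otimes x_{0:n-s-t},\\
fzg&=f(x_{n-s:n})\,m\,g(x_{0:t})\otimes x_{t:n-s},\\
zfg&=m\,f(x_{0:s})\,g(x_{s:s+t})\otimes x_{s+t:n}.
\end{align*}
If two or three factors lie in $B\otimes W_\bullet$, both bracketings vanish.
\end{Dm}

Let $e\in\Hom(W_1,B)$ be the composite $V\to A\to B$. Its power $e^i$ sends a
block of length $i$ to the image of that block in $B$. In particular $e^N=0$,
since $W_N=R$. For elements of $E$ and $r\geq 0$, we put
\[
u'=ue-eu,\qquad
\br{u_1,\dots,u_r}=\sum_{i_0+\dots+i_r=N-r}e^{i_0}u_1e^{i_1}\cdots u_re^{i_r}.
\]
The bracket is zero for $r>N$, and for $r=0$ it is $e^N=0$.

\subsection{One complex for chains and cochains}

Let $C=\bigoplus_{p\in\mathbb Z}C^p$, where $C^p=E_{\nu(p)}$. By (\ref{nu}),
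\[
C^p=\Hom(W_{\nu(p)},B)\oplus(B\otimes W_{\nu(1-p)}).
\]
So $C$ consists of the Koszul cochains and chains with coefficients in $B$, the
$p$-cochains having degree $p$ and the $q$-chains having degree $1-q$. We write
$|u|$ for this degree, and call an element of $C$ even or odd accordingly.
\emph{Thus a $q$-chain is odd when $q$ is even.} Define $\delta:C^p\to C^{p+1}$
by
\[
\delta u=u'\quad(u\text{ even}),\qquad\quad\delta u=\br u\quad(u\text{ odd}).
\]
The definition of the product of $E$ gives
\[
(e^ife^j)(x_{0:n})=x_{0:i}\,f(x_{i:n-j})\,x_{n-j:n},\qquad
e^jze^i=x_{n-j:n}\,m\,x_{0:i}\otimes x_{i:n-j}.
\]
Comparing with (\ref{bco}) and (\ref{bho}), we see that $\delta=b_K$, on
cochains and on chains alike.

\subsection{The basic identity}

Given $u_1,\dots,u_r\in E$ with $r\geq1$, put
\begin{gather*}
F_0=u_1\br{u_2,\dots,u_r},\qquad F_r=\br{u_1,\dots,u_{r-1}}u_r,\\
F_j=\br{u_1,\dots,u_ju_{j+1},\dots,u_r}\qquad(0<j<r).
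\end{gather*}

\begin{Lm}\label{key}
For $1\leq j\leq r$, one has
\[
\br{u_1,\dots,u_j',\dots,u_r}=F_{j-1}-F_j,\qquad\quad
\br{u_1,\dots,u_r}'=F_0-F_r.
\]
\end{Lm}
\begin{Dm}
Let $S$ be the sum of the terms $e^{i_0}u_1e^{i_1}\cdots u_re^{i_r}$ with
$i_0+\dots+i_r=N-r+1$. For $0\leq j\leq r$, the terms with $i_j=0$ add up to
$F_j$. Hence $S-F_j$ is obtained from the sum $\br{u_1,\dots,u_r}$ by raising the
exponent $i_j$ by one in each term. The two left-hand sides are therefore
$(S-F_j)-(S-F_{j-1})$ and $(S-F_r)-(S-F_0)$.
\end{Dm}

For $r=1$ we have $F_0=F_1=0$, and the lemma says that $\delta^2=0$.

\section{Koszul cup and cap products}

\subsection{Definitions and statement}

Let $P$, $Q$, $M$ be $A$-bimodules. We transcribe
\cite[Definitions 3.1 and 5.1]{b} in block notation. The three sums below run
over the triples $(i,j,l)$ with $i+j+l=N-2$.

\begin{Df}\label{cup}
Let $f$ be a $p$-cochain with values in $P$ and $g$ a $q$-cochain with values in
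$Q$. Put $s=\nu(p)$ and $n=\nu(p+q)$. The cochain $f\cupK g:W_n\to P\otimes_AQ$
sends $x_{0:n}$ to
\[
-\sum x_{0:i}\,f(x_{i:i+s})\,x_{i+s:i+s+l}\otimes_A
g(x_{i+s+l:n-j})\,x_{n-j:n}
\]
if $p$ and $q$ are odd, and to $f(x_{0:s})\otimes_Ag(x_{s:n})$ otherwise.
\end{Df}

\begin{Df}\label{cap}
Keep $f$ and $s$ as above, and let $z=m\otimes x_{0:n}\in M\otimes W_n$ with
$n=\nu(q)$. The $(q-p)$-chains $f\capK z$ and $z\capK f$ have coefficients in
$P\otimes_AM$ and $M\otimes_AP$, and are zero if $q<p$. For $p$ odd and $q$ even,
\begin{align*}
f\capK z&=-\sum\big(x_{n-j-s-l:n-j-s}\,f(x_{n-j-s:n-j})\\
&\hspace{8em}\otimes_Ax_{n-j:n}\,m\,x_{0:i}\big)\otimes x_{i:n-j-s-l},\\
z\capK f&=\sum\big(x_{n-j:n}\,m\,x_{0:i}\otimes_A
f(x_{i:i+s})\,x_{i+s:i+s+l}\big)\otimes x_{i+s+l:n-j}.
\end{align*}
For the other parities,
\begin{align*}
f\capK z&=\big(f(x_{n-s:n})\otimes_Am\big)\otimes x_{0:n-s},\\
z\capK f&=(-1)^{pq}\big(m\otimes_Af(x_{0:s})\big)\otimes x_{s:n}.
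\end{align*}
\end{Df}

\begin{Te}[Berger]\label{main}
Let $A$ be any $N$-homogeneous algebra. Let $f,g,h$ be Koszul cochains with
values in $P,Q,M$ respectively, with $f$ of degree $p$, and let $z$ be a Koszul
$q$-chain with coefficients in $M$.

(i) The three products pass to classes, because
\begin{align*}
b_K(f\cupK g)&=b_K(f)\cupK g+(-1)^pf\cupK b_K(g),\\
b_K(f\capK z)&=b_K(f)\capK z+(-1)^pf\capK b_K(z),\\
b_K(z\capK f)&=b_K(z)\capK f+(-1)^qz\capK b_K(f).
\end{align*}

(ii) If $f,g,h$ are cocycles and $z$ is a cycle, then the four differences
\begin{align*}
&(f\cupK g)\cupK h-f\cupK(g\cupK h),&
&(f\cupK g)\capK z-f\capK(g\capK z),\\
&(f\capK z)\capK g-f\capK(z\capK g),&
&(z\capK f)\capK g-z\capK(f\cupK g)
\end{align*}
lie in the image of $b_K$.

In particular, $HK^\bullet(A)$ is a graded associative algebra with graded
bimodules $HK^\bullet(A,M)$ and $HK_\bullet(A,M)$, and $HK^\bullet(A,k)$ is a
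graded associative algebra with graded bimodule $HK_\bullet(A,k)$.
\end{Te}

\subsection{Reduction to one product}

In this section, $B$ is the tensor algebra $T_A(P\oplus Q\oplus M)$. Every
iterated tensor product of $P,Q,M$ over $A$ is a sub-bimodule of $B$, and on
these sub-bimodules the multiplication of $B$ is $\otimes_A$. So all the chains
and cochains in Theorem~\ref{main} belong to $C$. For homogeneous $u,v\in C$,
define
\begin{equation}\label{star}
u*v=
\begin{cases}
-\br{u,v}&\text{if $u$ and $v$ are odd,}\\
uv&\text{otherwise.}
\end{cases}
\end{equation}
By (\ref{nu}), $u*v$ lies in $C^{|u|+|v|}$.

\begin{Lm}\label{dict}
One has $f\cupK g=f*g$, \ $f\capK z=f*z$ \ and \ $z\capK f=(-1)^{|f|}z*f$.
\end{Lm}
\begin{Dm}
The three sums in Definitions~\ref{cup} and~\ref{cap} occur exactly when both
factors are odd in $C$. Their general terms are
\[
e^ife^lge^j,\qquad e^lfe^jze^i,\qquad e^jze^ife^l,
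\]
so the products are $-\br{f,g}$, $-\br{f,z}$ and $+\br{z,f}$, as required. In the
other cases the products are $fg$, $fz$ and $(-1)^{pq}zf$. For the last one,
either $p$ is even or $q$ is odd, so that $(-1)^{pq}=(-1)^p$.
\end{Dm}

\subsection{Leibniz rules}

\begin{Po}\label{leibniz}
For homogeneous $u,v\in C$, one has
$\delta(u*v)=\delta u*v+(-1)^{|u|}u*\delta v$.
\end{Po}
\begin{Dm}
Apply Lemma~\ref{key} with $r=2$, where $F_0=u\br v$, $F_1=\br{uv}$ and
$F_2=\br uv$. The three terms are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|c|c}
u&v&\delta(u*v)&\delta u*v&(-1)^{|u|}u*\delta v\\ \hline
\text{even}&\text{even}&(uv)'&u'v&uv'\\
\text{even}&\text{odd}&F_1&-\br{u',v}=F_1-F_0&F_0\\
\text{odd}&\text{even}&F_1&F_2&\br{u,v'}=F_1-F_2\\
\text{odd}&\text{odd}&-\br{u,v}'=F_2-F_0&F_2&-F_0
\end{array}
\]
In each row, the first term is the sum of the other two.
\end{Dm}

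By Lemma~\ref{dict}, this proves the first two formulas of
Theorem~\ref{main}(i). Since $|z|=1-q$, it also gives the third:
\[
b_K(z\capK f)=(-1)^p\,\delta z*f+(-1)^{p+1-q}\,z*\delta f
=b_K(z)\capK f+(-1)^qz\capK b_K(f).
\]

\subsection{Associativity on classes}

For homogeneous $u,v,w\in C$, put $\as(u,v,w)=(u*v)*w-u*(v*w)$.

\begin{Po}\label{assoc}
If at most one of $u,v,w$ is odd, then $\as(u,v,w)=0$. Otherwise,
\[
\as(u,v,w)=
\begin{cases}
\phantom{-}\br{\delta u,v,w}&\text{if only $u$ is even,}\\
-\br{u,\delta v,w}&\text{if only $v$ is even,}\\
\phantom{-}\br{u,v,\delta w}&\text{if only $w$ is even,}\\
\phantom{-}\delta\br{u,v,w}&\text{if $u,v,w$ are odd.}
\end{cases}
\]
\end{Po}
\begin{Dm}
With at most one odd argument, both bracketings equal $uvw$. For $r=3$ we have
\[
F_0=u\br{v,w},\qquad F_1=\br{uv,w},\qquad F_2=\br{u,vw},\qquad F_3=\br{u,v}w.
\]
By (\ref{star}), the associator in the four listed cases is respectively
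\[
-F_1+F_0,\qquad-F_1+F_2,\qquad-F_3+F_2,\qquad-F_3+F_0.
\]
By Lemma~\ref{key}, these are $\br{u',v,w}$, $-\br{u,v',w}$, $\br{u,v,w'}$ and
$\br{u,v,w}'$. In the last case $\br{u,v,w}$ lies in $C^{|u|+|v|+|w|-1}$. So in
every case the primed element is even, and the prime is $\delta$.
\end{Dm}

We can now prove Theorem~\ref{main}(ii). By Lemma~\ref{dict}, its four
differences are
\[
\as(f,g,h),\quad\as(f,g,z),\quad(-1)^{|g|}\as(f,z,g),\quad
(-1)^{|f|+|g|}\as(z,f,g).
\]
When $\delta$ kills the three arguments $u,v,w$, Proposition~\ref{assoc} shows
that each of them is either $0$ or $\pm b_K\br{u,v,w}$. As $e$ takes its values
in $A$, the chain or cochain $\br{u,v,w}$ has its coefficients in the same tensor
product of $P,Q,M$ as the difference. This proves (ii). The last sentence of the
theorem follows from the identifications $A\otimes_AM=M=M\otimes_AA$ and
$k\otimes_Ak=k$. The proof of Theorem~\ref{main} is complete.

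Proposition~\ref{assoc} also contains the finer statements
\cite[Lemmas 3.3--3.5 and Proposition 5.5]{b}, in which at most one argument is
assumed to be closed.

\section{Higher products}

We use the signs of~\cite{k}. An $A_\infty$-algebra is a graded space with
$n$-linear operations $m_n$ of degree $2-n$ such that, for each $n\geq1$,
\begin{equation}\label{stasheff}
\sum_{\substack{i+s+t=n\\ s\geq1}}(-1)^{i+st+s(|u_1|+\dots+|u_i|)}\,
m_{i+1+t}\big(u_1,\dots,m_s(u_{i+1},\dots,u_{i+s}),\dots,u_n\big)=0.
\end{equation}
Let $A\to B$ be arbitrary again, and put $\varepsilon_n=(-1)^{n(n-1)/2}$. For
$n\geq1$, define on $C$
\[
\phi_n(u_1,\dots,u_n)=
\begin{cases}
\varepsilon_n\br{u_1,\dots,u_n}&\text{if all the $u_i$ are odd,}\\
0&\text{otherwise.}
\end{cases}
\]
If $|u_i|=2a_i+1$, this element lies in $E_{N(a_1+\dots+a_n+1)}$. So $\phi_n$ has
degree $2-n$, and its values are even.

\begin{Te}\label{ainf}
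The operations $m_1=\delta$, $m_2=*$ and $m_n=\phi_n$ for $n\geq3$ make $C$ an
$A_\infty$-algebra. They vanish for $n>N$.
\end{Te}
\begin{Dm}
We know that $\delta^2=0$, so we check (\ref{stasheff}) for $n\geq2$. Write
$m_s=\mu_s+\phi_s$. Thus $\mu_1(u)$ is $u'$ for $u$ even and $0$ for $u$ odd,
$\mu_2(u,v)$ is $0$ for $u,v$ odd and $uv$ otherwise, and $\mu_s=0$ for $s\geq3$.

The terms containing two $\mu$'s add up to zero, because $(C,\mu_1,\mu_2)$ is a
differential graded algebra. Indeed $\mu_1^2=0$; the Leibniz rule reads
$(uv)'=u'v+uv'$ if $u,v$ are even, and $0=0$ otherwise; and both triple products
are $uvw$ if at most one factor is odd, and $0$ otherwise. The terms containing
two $\phi$'s vanish, because $\phi$ takes even values.

There remain the mixed terms, which vanish if two or more of the $u_i$ are even.
If all the $u_i$ are odd, the mixed terms come from $\mu_1(\phi_n)$,
$\mu_2(u_1,\phi_{n-1})$ and $\mu_2(\phi_{n-1},u_n)$, and their sum is
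\[
\varepsilon_n\br{u_1,\dots,u_n}'+(-1)^n\varepsilon_{n-1}(F_0-F_n).
\]
If only $u_j$ is even, they are the three terms in which $u_j$ is an argument of
$\mu_1$ or $\mu_2$, and their sum is
\[
(-1)^{n+j}\varepsilon_n\br{u_1,\dots,u_j',\dots,u_n}
+(-1)^j\varepsilon_{n-1}(F_{j-1}-F_j).
\]
Both sums vanish by Lemma~\ref{key}, since
$\varepsilon_n=(-1)^{n-1}\varepsilon_{n-1}$.
\end{Dm}

\begin{Cr}
For any $N$-homogeneous algebra $A$, the space $\Hom(W_{\nu(\bullet)},A)$ is an
$A_\infty$-algebra with $m_1=b_K$ and $m_2=\cupK$. For any $A$-bimodule $M$, the
spaces $\Hom(W_{\nu(\bullet)},M)$ and $M\otimes W_{\nu(1-\bullet)}$ are
$A_\infty$-bimodules over it. Their differentials are $b_K$, and their binary
actions are the Koszul cup and cap products, with the sign of Lemma~\ref{dict}.
\end{Cr}
\begin{Dm}
Take $B=T_A(M)$ in Theorem~\ref{ainf}. Restrict (\ref{stasheff}) to arguments
which are cochains with values in $A$, except for at most one, which is a cochain
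or a chain with coefficients in $M$. The resulting identities are the axioms of
an $A_\infty$-algebra and of its $A_\infty$-bimodules.
\end{Dm}

For $B=k$ we have $e=0$, and only $m_2$ and $m_N$ survive. On
$W_{\nu(\bullet)}^*$ they are given, up to sign, by the formulas of He and
Lu~\cite{hl}.

\end{document}
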